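\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}

\title{A Short Proof of the Existence of Optimizers for the Finite-Rank
Hardy-Lieb-Thirring Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the finite-rank Hardy-Lieb-Thirring inequality
\[
\sum_{i=1}^N\Big|\lambda_i\Big(-\Delta-\frac{c}{|x|^2}-V\Big)\Big|^s
\leq C_{s,d}^{(N)}\int_{\R^d}V_+^{s+\frac d2}\,dx
\]
for $d\geq3$, $s>0$, $N\in\N^+$ and $0\leq c\leq(d-2)^2/4$. Chen, Guo and Wu
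showed for $c>0$ that the best constant is attained, and they described the
optimizers. We give short proofs of both results. Existence is read off from
one inequality for weakly convergent potentials, which comes from averaging
over small balls and a single localization. No dichotomy analysis, convergence
of eigenfunctions or earlier existence theorem is used. The case $c=0$, due to
Frank, Gontier and Lewin, is proved along the way. The Euler-Lagrange system
and the spectral gap follow by differentiating the trace of a finite matrix.
\end{abstract}

\section{Introduction}

In their work on the stability of matter, Lieb and Thirring \cite{LT75,LT76}
bounded the moments of the negative eigenvalues of $-\Delta-V$ by an integral
of $V$. Ekholm and Frank \cite{EF06} discovered that, for $d\geq3$ and moments
of order $s>0$, such a bound persists for the Hardy-Schr\"odinger operator
\[
H_{c,V}:=-\Delta-\frac{c}{|x|^2}-V\ \ \text{in }\R^d,
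\qquad 0\leq c\leq c_*:=\frac{(d-2)^2}{4},
\]
where $c_*$ is the sharp constant in Hardy's inequality. Keeping only the $N$
lowest min-max levels leads to the finite-rank inequality
\begin{equation}\label{hlt}
F_c(V):=\sum_{i=1}^N|\lambda_i(H_{c,V})|^s
\leq C_{s,d}^{(N)}\int_{\R^d}V^p\,dx,\qquad p:=s+\frac d2 .
\end{equation}
Here $0\leq V\in L^p(\R^d)$; a potential of variable sign can be replaced by
its positive part. The best constant $C_{s,d}^{(N)}$ depends on $c$, and
$L_{s,d}^{(N)}$ stands for its value at $c=0$.

Frank, Gontier and Lewin proved that $L_{s,d}^{(N)}$ is attained, first for
$s\geq1$ by duality \cite{FGL21}, and then for all $s>0$ by a bubble
decomposition \cite{FGL25}. Chen and Yang \cite{CY26} recently treated the
fractional Laplacian by concentration-compactness. For $0<c\leq c_*$, where
translation invariance is lost, the existence and the properties of optimizers
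are due to Chen, Guo and Wu \cite{CGW25}. Our purpose is to prove their two
theorems in a simpler way.

We first fix the setting. Throughout, $d\geq3$, $s>0$ and $N\in\N^+$ are fixed,
$K$ denotes positive constants depending only on $d,s,N$, and functions are
real-valued, which is no restriction since $H_{c,V}$ is real. Put
\[
q_c(u):=\int_{\R^d}\Big(|\nabla u|^2-\frac{c}{|x|^2}u^2\Big)dx\geq0,
\qquad \E_{c,V}(u):=q_c(u)-\int_{\R^d}Vu^2\,dx,
\]
and let $\Q_c\supset H^1(\R^d)$ be the domain of the closure of $q_c$ defined
on $C_0^\infty(\R^d)$. Apart from textbook facts, our only input is the
following inequality of Frank \cite[Theorem 1.2]{Frank09}, which is also used
in \cite{CGW25}: for $0<t<1$ there is $K_{d,t}>0$ such that
\begin{equation}\label{frank}
\|(-\Delta)^{t/2}u\|_2^2\leq K_{d,t}\,q_{c_*}(u)^t\,\|u\|_2^{2(1-t)},
\qquad u\in C_0^\infty(\R^d).
\end{equation}
Set $\tau:=d/(2p)\in(0,1)$ and $m:=2p/(p-1)=2d/(d-2\tau)$. Sobolev's
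inequality $\|u\|_m\leq K\|(-\Delta)^{\tau/2}u\|_2$, H\"older's inequality and
$q_{c_*}\leq q_c$ give
\begin{equation}\label{form}
\|u\|_m^2\leq Kq_c(u)^\tau,\qquad
\int_{\R^d}Vu^2\,dx\leq K\|V\|_p\,q_c(u)^\tau\qquad\text{if }\|u\|_2=1 .
\end{equation}
Hence $\E_{c,V}$ is closed and bounded below on $\Q_c$, and it defines
$H_{c,V}$. The min-max levels are
\begin{equation}\label{minmax}
\lambda_i(H_{c,V}):=\inf_{\dim E=i}\ \max_{u\in E,\ \|u\|_2=1}\E_{c,V}(u),
\end{equation}
where $E$ runs over the subspaces of $\Q_c$ or, equivalently, of the form core
$C_0^\infty(\R^d)$. Dilating a fixed $E$ shows that $\lambda_i(H_{c,V})\leq0$.
By \eqref{frank}, \eqref{form} and Rellich's theorem, the form $\int Vu^2$ is
compact on $\Q_c$. So the essential spectrum lies in $[0,\infty)$, and the
negative levels are the negative eigenvalues, counted with multiplicity
(see \cite[Chapter XIII]{RS4}). By \eqref{minmax}, $F_c(V)$ is non-decreasing
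in both $c$ and $V$.

Since $\tau<1$, it follows from \eqref{form} that, whenever $\|V\|_p\leq1$,
\begin{equation}\label{apriori}
\lambda_1(H_{c,V})\geq-K,\qquad\text{and}\qquad
q_c(u)\leq K\ \text{ if }\|u\|_2=1\text{ and }\E_{c,V}(u)\leq1 .
\end{equation}
The dilation $V\mapsto t^2V(t\,\cdot)$ multiplies both sides of \eqref{hlt} by
$t^{2s}$. Therefore
\begin{equation}\label{sup}
C_{s,d}^{(N)}=\sup\big\{F_c(V):\ V\geq0,\ \|V\|_p=1\big\}.
\end{equation}
This number is finite by \eqref{apriori}, and it is positive because a deep
well has a negative eigenvalue. Optimizers and optimizing sequences always
refer to the normalized problem \eqref{sup}.

The main result is the following. For $c>0$ it is Theorem 1.1 of \cite{CGW25},
together with Remark 1.1 and the compactness statement of that paper.

\begin{Theorem}\label{exist}
Let $d\geq3$, $s>0$, $N\in\N^+$ and $0\leq c\leq c_*$. Then the supremum
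\eqref{sup} is attained. If $c>0$, then every optimizing sequence has a
subsequence converging strongly in $L^p(\R^d)$ to an optimizer.
\end{Theorem}

The proof in \cite{CGW25} uses Lions' method \cite{Lions84} to find annuli
carrying little mass, and it splits the spectrum across them. It then removes
the Hardy term from the outer part by means of exterior Dirichlet problems,
invokes the existence theorem of \cite{FGL25}, and proves strong convergence of
the eigenfunctions. We replace these steps by the inequality
\[
\limsup_{n\to\infty}F_c(V_n)\leq F_c(V)+L_{s,d}^{(N)}\big(1-\|V\|_p^p\big),
\]
valid for any normalized sequence $V_n\rightharpoonup V$. To obtain it we cut
the potential into two \emph{overlapping} pieces at a radius independent of
$n$. We pass to the weak limit in the inner piece before comparing it with its
mass, so the mass of $V_n$ in the overlap need not be small. The passage to the
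limit uses only the fact that the eigenvalues are almost determined by local
averages of the potential (Lemma \ref{avg}). The same fact excludes vanishing
when $c=0$.

Several ideas here come from earlier work. Weighing the weak limit against the
missing mass goes back to Lieb \cite{Lieb83a} and Brezis and Lieb \cite{BL83},
and translating to obtain a nonzero weak limit goes back to Lieb \cite{Lieb83b}
and Lions \cite{Lions84}. The IMS comparison with a direct sum appears in
\cite[Lemma 17]{FGL25} and \cite[Lemma 2.1]{CGW25}, and weak continuity of the
eigenvalues along tight sequences is proved in \cite{FGL25,CGW25,CY26}. The use
of the strict inequality $C_{s,d}^{(N)}>L_{s,d}^{(N)}$, and its derivation from
an optimizer for $c=0$, are taken from \cite{CGW25}, which was in turn inspired
by \cite{MNN21}.

We also give a short proof of \cite[Theorem 1.2]{CGW25}, which describes the
optimizers.

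\begin{Theorem}\label{analytic}
Let $d\geq3$, $s>0$, $N\in\N^+$ and $0\leq c\leq c_*$, and let $V$ be an
optimizer of \eqref{sup}. Write $\lambda_i:=\lambda_i(H_{c,V})$, let
$M\in\N^+\cup\{\infty\}$ be the number of negative eigenvalues, and put
$N':=\min\{M,N\}$. Let $u_1,\dots,u_{N'}$ be orthonormal eigenfunctions for
$\lambda_1,\dots,\lambda_{N'}$. Then
\begin{equation}\label{ev}
V=\Big(\frac{2s}{(d+2s)C_{s,d}^{(N)}}\sum_{j=1}^{N'}
|\lambda_j|^{s-1}|u_j|^2\Big)^{\frac{2}{2s+d-2}},
\end{equation}
so that the $u_i$ solve the nonlinear system $H_{c,V}u_i=\lambda_iu_i$,
$1\leq i\leq N'$, with $V$ given by \eqref{ev}. The functions $u_i$ and $V$
belong to $C^2(\R^d\setminus\{0\})$. For every $0<\kappa<\sqrt{|\lambda_{N'}|}$,
and in particular for $\kappa=\sqrt{|\lambda_{N'}|}/2$, there are $A,R>0$ with
\begin{equation}\label{decay}
0<V(x)\leq A\big(e^{-\kappa|x|}\big)^{\frac{4}{2s+d-2}}\quad\text{for }|x|>R.
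\end{equation}
Finally, if $M>N$, then
\begin{equation}\label{gap}
\lambda_N<\lambda_{N+1}<0 .
\end{equation}
\end{Theorem}

The gap \eqref{gap} is the ``no unfilled shells'' property, known from
Hartree-Fock theory \cite{BLLS94} and proved for $c=0$ in \cite{FGL25}. In
\cite{CGW25} it is established first, by degenerate perturbation theory, and
\eqref{ev} is deduced from it. We reverse the order. The Rayleigh-Ritz
principle gives \eqref{ev} for \emph{every} choice of the eigenfunctions, and
this is impossible if $\lambda_N=\lambda_{N+1}<0$. Regularity and decay then
follow from standard elliptic theory, much as in \cite{CGW25}.

\begin{Remark}
The critical value $c=c_*$ needs no separate treatment. The case $c=0$ of
Theorem \ref{exist} is \cite[Corollary 2]{FGL25} for $d\geq3$ and $s>0$. It is
proved below and not assumed.
\end{Remark}

Section \ref{S2} contains the inequality for weak limits. Theorem \ref{exist}
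is deduced from it in Section \ref{S3}, and Section \ref{S4} is devoted to
Theorem \ref{analytic}. From now on we abbreviate $C:=C_{s,d}^{(N)}$ and
$L:=L_{s,d}^{(N)}$.

\section{Weak Limits of Normalized Sequences}\label{S2}

The goal of this section is to show that the mass lost in a weak limit
contributes at most $L$ per unit to $F_c$.

\begin{Proposition}\label{key}
Let $0\leq c\leq c_*$, and let $V_n\geq0$ satisfy $\|V_n\|_p=1$ and
$V_n\rightharpoonup V$ weakly in $L^p(\R^d)$. Then
\begin{equation}\label{keyineq}
\limsup_{n\to\infty}F_c(V_n)\leq F_c(V)+L\Big(1-\int_{\R^d}V^p\,dx\Big).
\end{equation}
\end{Proposition}

We need two lemmas, both direct consequences of the min-max formula. For
$\epsilon>0$ and $U\in L^p(\R^d)$, denote the average of $U$ over a ball by
\[
U^\epsilon(y):=\frac1{|B_\epsilon|}\int_{B_\epsilon(y)}U\,dx .
\]

\begin{Lemma}\label{avg}
Let $\theta:=(1-\tau)/2>0$, and let $V,W\geq0$ satisfy
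$\|V\|_p,\|W\|_p\leq1$. Then for all $i\in\N^+$ and $\epsilon>0$,
\begin{equation}\label{avgineq}
|\lambda_i(H_{c,V})-\lambda_i(H_{c,W})|
\leq\|(V-W)^\epsilon\|_\infty+K\epsilon^\theta .
\end{equation}
\end{Lemma}

\noindent{\bf Proof.}
Let $u\in C_0^\infty(\R^d)$ satisfy $\|u\|_2=1$ and $\E_{c,V}(u)\leq1$, so that
$q_c(u)\leq K$ by \eqref{apriori}. Put $u_h:=u(\cdot+h)$. Sobolev's inequality,
the bound $|e^{\mathrm ih\cdot\xi}-1|\leq2|h|^\theta|\xi|^\theta$ and
\eqref{frank} with $t=\tau+\theta<1$ give
\[
\|u_h-u\|_m\leq K\|(-\Delta)^{\frac\tau2}(u_h-u)\|_2
\leq K|h|^\theta\|(-\Delta)^{\frac{\tau+\theta}2}u\|_2\leq K|h|^\theta .
\]
By \eqref{form} we get
$\|u_h^2-u^2\|_{m/2}\leq2\|u\|_m\|u_h-u\|_m\leq K|h|^\theta$. Now let
$U:=V-W$. As $m/2$ is the exponent dual to $p$,
\[
\Big|\int Uu^2\,dx\Big|
=\Big|\int U^\epsilon u^2\,dx
+\frac1{|B_\epsilon|}\int_{B_\epsilon}\!\int U\,(u^2-u_h^2)\,dx\,dh\Big|
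\leq\|U^\epsilon\|_\infty+K\epsilon^\theta=:\delta .
\]
Thus $\E_{c,W}(u)\leq\E_{c,V}(u)+\delta$. Since $\lambda_i(H_{c,V})\leq0$, the
infimum in \eqref{minmax} can be restricted to subspaces of $C_0^\infty(\R^d)$
on whose unit sphere $\E_{c,V}\leq1$. Hence
$\lambda_i(H_{c,W})\leq\lambda_i(H_{c,V})+\delta$. Exchanging $V$ and $W$
completes the proof. \qed

\begin{Lemma}\label{split}
Let $\sigma:=\min\{s,1\}$, and let $V\geq0$ satisfy $\|V\|_p\leq1$. Then for
all $R\geq1$,
\begin{equation}\label{splitineq}
F_c(V)\leq F_c(V\one_{B_{2R}})+F_0(V\one_{B_R^c})+KR^{-2\sigma}.
\end{equation}
\end{Lemma}

\noindent{\bf Proof.}
Choose smooth functions $\chi,\eta$ with $\chi^2+\eta^2=1$, $\eta=0$ on $B_R$,
$\chi=0$ on $B_{2R}^c$ and $|\nabla\chi|^2+|\nabla\eta|^2\leq KR^{-2}$. For
$u\in C_0^\infty(\R^d)$, the IMS formula \cite[Theorem 3.2]{CFKS87} reads
\begin{equation}\label{ims}
q_c(u)=q_c(\chi u)+q_c(\eta u)
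-\int_{\R^d}\big(|\nabla\chi|^2+|\nabla\eta|^2\big)u^2\,dx .
\end{equation}
Since $c|x|^{-2}\leq c_*R^{-2}$ on the support of $\eta$, it implies
\[
\E_{c,V}(u)\geq\E_{c,V\one_{B_{2R}}}(\chi u)+\E_{0,V\one_{B_R^c}}(\eta u)
-KR^{-2}\|u\|_2^2 .
\]
The map $u\mapsto(\chi u,\eta u)$ is a linear isometry from $L^2$ into
$L^2\oplus L^2$. The min-max formula therefore gives
\[
|\lambda_i(H_{c,V})|\leq|\lambda_i(T)|+KR^{-2},\qquad
T:=H_{c,V\one_{B_{2R}}}\oplus H_{0,V\one_{B_R^c}} .
\]
The negative eigenvalues of $T$ are those of its two summands taken together,
so
\[
\sum_{i=1}^N|\lambda_i(T)|^s\leq F_c(V\one_{B_{2R}})+F_0(V\one_{B_R^c}).
\]
All these levels lie in $[-K,0]$ by \eqref{apriori}, and $t\mapsto t^s$ is
H\"older continuous of order $\sigma$ on bounded subsets of $[0,\infty)$. This
proves \eqref{splitineq}. \qed

\subsection{Proof of Proposition \ref{key}}

Note that $V\geq0$ and $\|V\|_p\leq1$. Fix $R\geq1$ and put
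$U_n:=(V_n-V)\one_{B_{2R}}$. For fixed $\epsilon>0$, the functions
$U_n^\epsilon$ tend to zero pointwise by weak convergence. They are
equicontinuous by H\"older's inequality, and they vanish outside
$B_{2R+\epsilon}$. Hence $\|U_n^\epsilon\|_\infty\to0$. Letting $n\to\infty$
and then $\epsilon\to0$ in Lemma \ref{avg}, we obtain
\begin{equation}\label{inner}
\lim_{n\to\infty}F_c(V_n\one_{B_{2R}})=F_c(V\one_{B_{2R}})\leq F_c(V).
\end{equation}
The definition of $L$ and the weak lower semicontinuity of the norm of
$L^p(B_R)$ give
\begin{equation}\label{outer}
\limsup_{n\to\infty}F_0(V_n\one_{B_R^c})
\leq L\Big(1-\liminf_{n\to\infty}\int_{B_R}V_n^p\,dx\Big)
\leq L\Big(1-\int_{B_R}V^p\,dx\Big).
\end{equation}
Applying Lemma \ref{split} to $V_n$ and inserting \eqref{inner} and
\eqref{outer}, we find
\[
\limsup_{n\to\infty}F_c(V_n)
\leq F_c(V)+L\Big(1-\int_{B_R}V^p\,dx\Big)+KR^{-2\sigma}.
\]
Letting $R\to\infty$ yields \eqref{keyineq}. \qed

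\section{Existence of Optimizers}\label{S3}

We now apply Proposition \ref{key} twice, first with $c=0$ and then with $c>0$.

\medskip
\noindent{\bf Proof of Theorem \ref{exist}.}
{\it Step 1: $c=0$.} Let $\{V_n\}$ be an optimizing sequence for $L$. Since
$N|\lambda_1(H_{0,V_n})|^s\geq F_0(V_n)\to L>0$, there is $\delta>0$ such that
$|\lambda_1(H_{0,V_n})|\geq3\delta$ for large $n$. Fix $\epsilon>0$ so small
that the last term in \eqref{avgineq} is at most $\delta$. Lemma \ref{avg} with
$W=0$ gives $\|V_n^\epsilon\|_\infty\geq2\delta$. As $F_0$ is translation
invariant, we may translate each $V_n$ so that $V_n^\epsilon(0)\geq\delta$.

Along a subsequence, $V_n\rightharpoonup U$ in $L^p(\R^d)$. Then
$U^\epsilon(0)\geq\delta$, so $U\neq0$. Proposition \ref{key} gives
$L\leq F_0(U)+L(1-\|U\|_p^p)$, that is,
\[
F_0(U)\geq L\int_{\R^d}U^p\,dx .
\]
Thus the dilation $U_0$ of $U$ with $\|U_0\|_p=1$ is an optimizer for $L$.

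\smallskip
{\it Step 2: $0<c\leq c_*$.} Let $u\in H^1(\R^d)$ be a normalized eigenfunction
for $\lambda_1(H_{0,U_0})<0$. Then
\[
\lambda_1(H_{c,U_0})\leq\E_{c,U_0}(u)
=\lambda_1(H_{0,U_0})-c\int_{\R^d}\frac{u^2}{|x|^2}\,dx<\lambda_1(H_{0,U_0}).
\]
The other levels do not increase with $c$, so $C\geq F_c(U_0)>F_0(U_0)=L$.

Let $\{V_n\}$ be any optimizing sequence for $C$. Pass to a subsequence with
$V_n\rightharpoonup V$, and put $\alpha:=\|V\|_p^p\in[0,1]$. By Proposition
\ref{key} and \eqref{hlt},
\[
C\leq F_c(V)+L(1-\alpha)\leq C\alpha+L(1-\alpha).
\]
Since $L<C$, this forces $\alpha=1$ and $F_c(V)=C$. Hence $V$ is an optimizer.
Moreover $\|V_n\|_p=\|V\|_p$, so $V_n\to V$ strongly by the uniform convexity
of $L^p(\R^d)$. \qed

\section{Analytical Properties of Optimizers}\label{S4}

In this section $V$, $\lambda_i$, $M$ and $N'$ are as in Theorem
\ref{analytic}. We begin with the Euler-Lagrange equation, making no assumption
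on the multiplicities.

\begin{Lemma}\label{EL}
For every choice of real orthonormal eigenfunctions $u_1,\dots,u_{N'}$ of
$H_{c,V}$ for $\lambda_1,\dots,\lambda_{N'}$, we have
\begin{equation}\label{ELeq}
pC\,V^{p-1}=s\sum_{i=1}^{N'}|\lambda_i|^{s-1}u_i^2\quad\text{a.e. in }\R^d .
\end{equation}
\end{Lemma}

\noindent{\bf Proof.}
Let $h\in L^p(\R^d)$, and define the symmetric $N'\times N'$ matrices
\[
D:=\operatorname{diag}\big(|\lambda_1|,\dots,|\lambda_{N'}|\big),\qquad
G:=\Big(\int_{\R^d}h\,u_iu_j\,dx\Big)_{i,j}.
\]
On the span of the $u_i$, the form $\E_{c,V+th}$ has the matrix $-(D+tG)$,
which is negative definite for small $|t|$. Since
$\E_{c,|V+th|}\leq\E_{c,V+th}$, the min-max formula and \eqref{hlt} give
\[
\Tr(D+tG)^s\leq F_c(|V+th|)\leq C\int_{\R^d}|V+th|^p\,dx .
\]
The two outer expressions both equal $C$ at $t=0$, and both are differentiable
there. Their derivatives must therefore agree:
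\[
s\Tr(D^{s-1}G)=pC\int_{\R^d}V^{p-1}h\,dx .
\]
Here we used $\frac{d}{dt}\Tr f(D+tG)|_{t=0}=\Tr(f'(D)G)$. This identity holds
for polynomials by cyclicity of the trace, and it extends to $f(x)=x^s$ through
the power series of $f$ about a point $a>\|D\|$. As $h$ is arbitrary,
\eqref{ELeq} follows. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{analytic}.}
{\it Step 1: the formula and the gap.} Solving \eqref{ELeq} for $V$ gives
\eqref{ev}. Suppose that $\lambda_N=\lambda_{N+1}<0$, and take real orthonormal
eigenfunctions $u_1,\dots,u_{N+1}$. Lemma \ref{EL} applies when the last
function is $u_N$, $u_{N+1}$ or $(u_N+u_{N+1})/\sqrt2$, the first $N-1$ being
unchanged. Hence
\[
u_N^2=u_{N+1}^2=\tfrac12(u_N+u_{N+1})^2\quad\text{a.e.}
\]
It follows that $u_Nu_{N+1}=0$, and so $u_N^4=(u_Nu_{N+1})^2=0$. This
contradiction proves \eqref{gap}. In particular, the sum in \eqref{ev} runs
over complete eigenspaces, so it takes the same value for complex orthonormal
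eigenfunctions.

\smallskip
{\it Step 2: regularity and positivity.} Let $\Omega:=\R^d\setminus\{0\}$. The
identity \eqref{ims}, used with cut-offs $\chi\in C_0^\infty(\Omega)$, shows
that $\Q_c\subset H^1_{loc}(\Omega)$. Thus $u_i$ is a weak solution of
\begin{equation}\label{pde}
-\Delta u_i=W_iu_i\ \text{ in }\Omega,\qquad
W_i:=V+\frac{c}{|x|^2}+\lambda_i\in L^p_{loc}(\Omega).
\end{equation}
Since $p>d/2$, the local boundedness theorem \cite[Theorem 4.1]{HL} states that
\[
\|u_i\|_{L^\infty(B_{r/2}(y))}\leq A\|u_i\|_{L^2(B_r(y))}
\quad\text{for }0<r<|y|,
\]
where $A$ depends only on $d,p,r$ and an upper bound for
$\|W_i\|_{L^p(B_r(y))}$. For $r=1$ and $|y|\geq2$ this bound is uniform in $y$.
Hence the $u_i$ are locally bounded in $\Omega$ and tend to zero at infinity.
By \eqref{ev}, the same is true of $V$. Then
$\Delta u_i\in L^\infty_{loc}(\Omega)$, so $u_i\in C^1(\Omega)$, and \eqref{ev}
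shows that $V$ is locally H\"older continuous in $\Omega$. Schauder theory
\cite{GT} now gives $u_i\in C^2(\Omega)$.

The inequality $q_c(|u|)\leq q_c(u)$ holds on $H^1(\R^d)$, and it extends to
$\Q_c$ by lower semicontinuity. So $|u_1|$ also minimizes $\E_{c,V}$ on the
unit sphere of $L^2$. It therefore solves \eqref{pde} with $i=1$ and belongs to
$C^2(\Omega)$. The strong maximum principle on the connected set $\Omega$ gives
$|u_1|>0$. The sum in \eqref{ev} is thus a positive $C^2$ function on $\Omega$,
and hence so is $V$.

\smallskip
{\it Step 3: decay.} Let $0<\kappa<\sqrt{|\lambda_{N'}|}$. By Step 2, there is
$R>0$ such that $W_i<-\kappa^2$ for $|x|\geq R$ and all $i\leq N'$. Put
$w:=ae^{-\kappa|x|}$, with $a$ so large that $w\geq|u_i|$ on $|x|=R$. Since
$\Delta w\leq\kappa^2w$, the functions $z:=w\pm u_i$ satisfy
$\Delta z\leq|W_i|z$ for $|x|>R$. They are non-negative on $|x|=R$ and tend to
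zero at infinity. If $z$ were negative somewhere in $\{|x|>R\}$, it would have
a negative interior minimum, at which $0\leq\Delta z\leq|W_i|z<0$. Hence
$|u_i|\leq w$ for $|x|\geq R$, and \eqref{decay} follows from \eqref{ev}. \qed

\begin{thebibliography}{99}

\bibitem{BLLS94} V. Bach, E. H. Lieb, M. Loss and J. P. Solovej, {\it There are
no unfilled shells in unrestricted Hartree-Fock theory}, Phys. Rev. Lett.
{\bf 72} (1994), 2981--2983.

\bibitem{BL83} H. Brezis and E. H. Lieb, {\it A relation between pointwise
convergence of functions and convergence of functionals}, Proc. Amer. Math.
Soc. {\bf 88} (1983), 486--490.

\bibitem{CGW25} B. Chen, Y. Guo and S. Wu, {\it Optimizers of the finite-rank
Hardy-Lieb-Thirring inequality for Hardy-Schr\"odinger operator},
arXiv:2509.17307 (2025).

\bibitem{CY26} L. Chen and L. Yang, {\it Optimizers for the finite-rank
fractional Lieb-Thirring inequality}, arXiv:2610.21716 (2026).

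\bibitem{CFKS87} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon,
Schr\"odinger Operators with Application to Quantum Mechanics and Global
Geometry, Springer-Verlag, Berlin, 1987.

\bibitem{EF06} T. Ekholm and R. L. Frank, {\it On Lieb-Thirring inequalities
for Schr\"odinger operators with virtual level}, Comm. Math. Phys. {\bf 264}
(2006), 725--740.

\bibitem{Frank09} R. L. Frank, {\it A simple proof of Hardy-Lieb-Thirring
inequalities}, Comm. Math. Phys. {\bf 290} (2009), 789--800.

\bibitem{FGL21} R. L. Frank, D. Gontier and M. Lewin, {\it The nonlinear
Schr\"odinger equation for orthonormal functions II: Application to
Lieb-Thirring inequalities}, Comm. Math. Phys. {\bf 384} (2021), 1783--1828.

\bibitem{FGL25} R. L. Frank, D. Gontier and M. Lewin, {\it Optimizers for the
finite-rank Lieb-Thirring inequality}, Amer. J. Math. (2025),
arXiv:2109.05984.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential
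Equations of Second Order, Springer-Verlag, Berlin, 2001.

\bibitem{HL} Q. Han and F. Lin, Elliptic Partial Differential Equations,
Courant Lecture Notes in Math. Vol. 1, AMS, Providence, RI, 2011.

\bibitem{Lieb83a} E. H. Lieb, {\it Sharp constants in the
Hardy-Littlewood-Sobolev and related inequalities}, Ann. of Math. {\bf 118}
(1983), 349--374.

\bibitem{Lieb83b} E. H. Lieb, {\it On the lowest eigenvalue of the Laplacian
for the intersection of two domains}, Invent. Math. {\bf 74} (1983), 441--448.

\bibitem{LT75} E. H. Lieb and W. E. Thirring, {\it Bound for the kinetic energy
of fermions which proves the stability of matter}, Phys. Rev. Lett. {\bf 35}
(1975), 687--689.

\bibitem{LT76} E. H. Lieb and W. E. Thirring, {\it Inequalities for the moments
of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to
Sobolev inequalities}, Studies in Mathematical Physics, Princeton University
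Press (1976), 269--304.

\bibitem{Lions84} P. L. Lions, {\it The concentration-compactness principle in
the calculus of variations. The locally compact case. I}, Ann. Inst.
H. Poincar\'e Anal. Non Lin\'eaire {\bf 1} (1984), 109--145.

\bibitem{MNN21} D. Mukherjee, P. T. Nam and P. T. Nguyen, {\it Uniqueness of
ground state and minimal-mass blow-up solutions for focusing NLS with Hardy
potential}, J. Funct. Anal. {\bf 281} (2021), 109092.

\bibitem{RS4} M. Reed and B. Simon, Methods of Modern Mathematical Physics. IV.
Analysis of Operators, Academic Press, New York, 1978.

\end{thebibliography}
\end{document}
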